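\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand\themaintheorem{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand\bC{\mathbb C}
\newcommand\bR{\mathbb R}
\newcommand\bZ{\mathbb Z}
\newcommand\cC{\mathcal C}
\newcommand\Cliff{\mathrm{Cliff}}
\DeclareMathOperator\End{End}
\newcommand\define[1]{\emph{#1}}
\newcommand\cat[1]{\textnormal{\textsc{#1}}}
\newcommand\arXiv[1]{\href{https://arxiv.org/abs/#1}{\nolinkurl{arXiv:#1}}}

\title{Fusion 2-categories with grouplike identity component are grouplike}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
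\begin{abstract}
By comparing two direct sum decompositions of $X\otimes X^*\otimes X$, we give a short proof of the theorem of Johnson-Freyd and Yu that the indecomposable objects of a fusion $2$-category $\cC$ form a finite group whenever $\End_\cC(1_\cC)$ is $\cat{Vec}$ or $\cat{SVec}$.
\end{abstract}
\maketitle

\section{Introduction}

A fusion $2$-category $\cC$, in the sense of \cite{douglas2018fusion}, is an algebraic model for a system of topological surface operators. The line operators of the system form the braided fusion $1$-category $\Omega\cC=\End_\cC(1_\cC)$. The surfaces that can be built by condensing lines are those connected to $1_\cC$ by a nonzero $1$-morphism, and they make up the \define{identity component} of $\cC$.

Call $\cC$ \define{strongly fusion} if $\Omega\cC\cong\cat{Vec}$. Johnson-Freyd and Yu discovered that this condition on the lines forces the fusion rules of all the surfaces to be \define{grouplike}:

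\begin{maintheorem}[\cite{JFY}]\label{theorem-bosonic}
In a strongly fusion $2$-category, the tensor product makes the set of equivalence classes of indecomposable objects into a finite group.
\end{maintheorem}

They also proved a fermionic version. Here $\cat{SVec}$ carries its usual symmetric braiding.

\begin{maintheorem}[\cite{JFY}]\label{theorem-super}
Let $\cC$ be a fusion $2$-category such that $\Omega\cC\cong\cat{SVec}$. The tensor product makes the set $G$ of equivalence classes of indecomposable objects into a finite group. The group law descends to the set $\pi_0\cC$ of components, and $G\to\pi_0\cC$ is a central extension by $\bZ_2$.
\end{maintheorem}

These results underlie the classification of fusion $2$-categories \cite{classification}. The proof in \cite{JFY} wraps an indecomposable object around a framed circle, computes the resulting line by a state-operator correspondence, and collapses nested cylinders to see that products of indecomposable objects are indecomposable. Theorem~\ref{theorem-super} then needs a further argument: the wrapped line is a semisimple supercommutative algebra, and therefore has no odd part. Buican and Radhakrishnan \cite{BR} give a pictorial version of the bosonic cylinder argument, and relate noninvertible surfaces to condensable bosonic lines. Kong and Zheng extend Theorem~\ref{theorem-bosonic} to fusion $n$-categories \cite[Theorem 5.15]{KZ}.

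We deduce both theorems from one statement, Proposition~\ref{main}: if the indecomposable objects in the identity component are invertible, then all indecomposable objects are. Its proof decomposes $X\otimes X^*\otimes X$ in two ways, and observes that a simple $1$-morphism out of a direct sum is nonzero on only one summand. The wrapped line is never formed or computed. We therefore need no state-operator correspondence, no cylinders, and no argument about odd vertex operators.

\begin{rem}
We keep two things from \cite{JFY}. One is the standard description of the identity component by algebras in $\Omega\cC$. The other is the closing step, which passes from the indecomposability of $X\otimes X^*$ to the invertibility of $X$; see also \cite[Proposition 5.14]{KZ}. What we replace is the proof that $X\otimes X^*$ is indecomposable.
\end{rem}

Section~\ref{section-review} collects the standard facts that we use. We prove Proposition~\ref{main} and Theorem~\ref{theorem-bosonic} in \S\ref{section-bosonic}, and Theorem~\ref{theorem-super} in \S\ref{section-super}.

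\section{Semisimple and fusion 2-categories}\label{section-review}

We work over $\bC$, and suppress associators and unitors. A linear $2$-category is \define{finite semisimple} if its hom-categories are finite semisimple, its $1$-morphisms have adjoints, it has direct sums, its separable monads split, and it has finitely many indecomposable objects up to equivalence. A $1$-morphism $A\to B$ is \define{simple} if it is a simple object of $\hom(A,B)$. Every object is a finite direct sum of indecomposable ones, and $X$ is indecomposable exactly when the $1$-morphism $1_X$ is simple \cite[\S1.2 and Proposition 1.4.5]{douglas2018fusion}. From now on we call indecomposable objects \define{simple} as well.

The following elementary fact (compare \cite[\S1.2]{douglas2018fusion}) is our main tool.

\begin{lemma}\label{support}
Let $A=A_1\oplus\dots\oplus A_n$ be any direct sum in a finite semisimple $2$-category, with inclusions $j_i$ and projections $p_i$.
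\begin{enumerate}
\item[(a)] If $h:A\to B$ is simple, then $h\circ j_i\neq0$ for exactly one $i$, and for that $i$ we have $h\cong(h\circ j_i)\circ p_i$.
\item[(b)] If the object $A_i$ is simple, then the $1$-morphism $p_i$ is simple.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $h\mapsto(h\circ j_i)_i$ is an equivalence $\hom(A,B)\cong\prod_i\hom(A_i,B)$, with inverse $(h_i)_i\mapsto\bigoplus_i h_i\circ p_i$. A tuple is simple exactly when one entry is simple and the others vanish. This gives (a). It also gives (b), because $p_i$ corresponds to $(0,\dots,1_{A_i},\dots,0)$.
\end{proof}

\begin{definition}
A \define{fusion $2$-category} is a finite semisimple $2$-category $\cC$ with a linear monoidal structure, for which $1_\cC$ is simple and every object has duals on both sides. An object $X$ is \define{invertible} if $X\otimes Y\cong1_\cC\cong Y\otimes X$ for some $Y$.
\end{definition}

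Tensoring with an object is a linear $2$-functor, so it preserves direct sums together with their inclusions and projections. Tensoring with an invertible object is an autoequivalence, so it also preserves simple objects. In particular, invertible objects are simple.

Write $\eta:1_\cC\to X\otimes X^*$ and $\epsilon:X^*\otimes X\to1_\cC$ for the coevaluation and evaluation of an object $X$. As in a monoidal $1$-category, the zigzag isomorphisms give linear equivalences \cite[\S1.2]{decoppet}
\begin{align}
\hom(A,X)&\cong\hom(X^*\otimes A,1_\cC), & g&\mapsto\epsilon\circ(X^*\otimes g),\label{bend1}\\
\hom(A,X\otimes X^*)&\cong\hom(A\otimes X,X), & g&\mapsto(X\otimes\epsilon)\circ(g\otimes X).\label{bend2}
\end{align}

The condition $\hom(X,Y)\neq0$ is an equivalence relation on simple objects: it is symmetric because of adjoints, and transitive by \cite[Proposition 1.2.19]{douglas2018fusion}.

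\begin{definition}
The classes of this relation are the \define{components} of $\cC$, and $\pi_0\cC$ denotes the set of them. The \define{identity component} is the class of $1_\cC$. We write $\cC^0$ for the full sub-$2$-category on the direct sums of its members.
\end{definition}

The $2$-category $\cC^0$ is generated from $1_\cC$ by taking direct sums and splitting separable monads. This gives it the following description, which says nothing about the other components.

\begin{proposition}[{\cite[Construction 2.1.19]{douglas2018fusion}, \cite[\S2.4]{decoppet}}]\label{identitycomponent}
The $2$-category $\cC^0$ is closed under $\otimes$. It is monoidally equivalent to the Morita $2$-category of separable algebras, bimodules and bimodule maps in $\Omega\cC$, with the tensor product of algebras defined by the braiding.
\end{proposition}

\section{Proof of Theorem~\ref{theorem-bosonic}}\label{section-bosonic}

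The next proposition applies to any fusion $2$-category, and serves for both theorems.

\begin{proposition}\label{main}
If every simple object in the identity component of a fusion $2$-category $\cC$ is invertible, then every simple object of $\cC$ is invertible.
\end{proposition}

\begin{proof}
Let $X$ be simple. The evaluation $\epsilon$ is simple, since it corresponds to $1_X$ under~\eqref{bend1}. Decompose $X^*\otimes X$ into simple objects. By Lemma~\ref{support}(a), $\epsilon$ factors as
$$X^*\otimes X\overset{p}{\longrightarrow}Z\overset{f}{\longrightarrow}1_\cC,$$
where $p$ is the projection onto a simple summand and $f\neq0$. Then $Z$ lies in the identity component, so $Z$ is invertible and $X\otimes Z$ is simple. Therefore
$$X\otimes p:X\otimes X^*\otimes X\longrightarrow X\otimes Z$$
is again a projection onto a simple summand. By Lemma~\ref{support}(b), it is a simple $1$-morphism.

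Now decompose $X\otimes X^*=A_1\oplus\dots\oplus A_n$ into simple objects, with inclusions $j_i$. The equivalence~\eqref{bend2} sends the nonzero $1$-morphism $j_i$ to
$$(X\otimes\epsilon)\circ(j_i\otimes X)\cong(X\otimes f)\circ(X\otimes p)\circ(j_i\otimes X),$$
which is therefore nonzero. Thus the simple $1$-morphism $X\otimes p$ is nonzero on each of the $n$ summands of $X\otimes X^*\otimes X=\bigoplus_i A_i\otimes X$. Lemma~\ref{support}(a) gives $n=1$, that is, $X\otimes X^*$ is simple.

The coevaluation $\eta:1_\cC\to X\otimes X^*$ is nonzero, since it corresponds to $1_X$ under~\eqref{bend2}. So $X\otimes X^*$ lies in the identity component and is invertible, and $X$ has the right inverse $X^*\otimes(X\otimes X^*)^{-1}$. The hypothesis is unchanged if we reverse the tensor product of $\cC$, so $X$ also has a left inverse. Hence $X$ is invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem-bosonic}]
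A separable algebra in $\cat{Vec}$ is a direct sum of matrix algebras, each Morita equivalent to $\bC$. By Proposition~\ref{identitycomponent}, every simple object in the identity component is therefore equivalent to $1_\cC$. By Proposition~\ref{main}, the simple objects of $\cC$ are exactly the invertible ones. Their equivalence classes thus form a group, which is finite because $\cC$ is finite semisimple.
\end{proof}

\begin{rem}
Lemma~\ref{support} is the step with no analogue for fusion $1$-categories. There, the projection onto a summand in one decomposition can be nonzero on several summands of another, as a linear functional on $\bC^2$ can be nonzero on both axes. This is what happens for the two decompositions of $X\otimes X^*\otimes X$ when $X$ is simple and not invertible.
\end{rem}

\section{Proof of Theorem~\ref{theorem-super}}\label{section-super}

Suppose that $\Omega\cC\cong\cat{SVec}$. We first recall the classical Morita theory of superalgebras. Let $\Cliff(1)$ be the superalgebra generated by an odd element of square $1$. By the graded Wedderburn theorem \cite{wall,jozefiak}, a separable algebra in $\cat{SVec}$ is a direct sum of algebras of the forms $\End(V)$ and $\End(V)\otimes\Cliff(1)$, where $V$ is a nonzero super vector space. These are Morita equivalent to $\bC$ and to $\Cliff(1)$, respectively. The latter two algebras are simple objects of the Morita $2$-category, since their even centres are one-dimensional. They are inequivalent, since up to even isomorphism $\bC$ has two simple supermodules and $\Cliff(1)$ has one. Finally, $\Cliff(1)$ is invertible: sending the two anticommuting generators to the Pauli matrices $\sigma_x$ and $\sigma_y$ gives an isomorphism
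$$\Cliff(1)\otimes\Cliff(1)\cong\End(\bC^{1|1}).$$

\begin{proof}[Proof of Theorem~\ref{theorem-super}]
Let $N\subseteq G$ be the identity component. By Proposition~\ref{identitycomponent} and the facts just recalled, $N$ has two elements, both invertible. By Proposition~\ref{main}, the finite set $G$ is the group of classes of invertible objects.

Tensoring with $X\in G$ on either side is an autoequivalence that takes $1_\cC$ to $X$, so it takes $N$ onto the component of $X$. That component is therefore equal to both $XN$ and $NX$. Taking $X\in N$ shows that $N$ is a subgroup. Taking $X$ arbitrary shows that $N$ is normal and that $\pi_0\cC=G/N$. A normal subgroup of order two is central.
\end{proof}

\begin{rem}
The Koszul sign was used only to invert $\Cliff(1)$. If $\cat{SVec}$ is replaced by $\cat{Rep}(\bZ_2)$, then the two generators commute, the tensor square decomposes, and the conclusion already fails in $\cC^0$. The failure of Theorem~\ref{theorem-bosonic} over $\bR$, noted in \cite{JFY}, can be seen in the same place, since $\bC\otimes_\bR\bC\cong\bC\oplus\bC$.
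\end{rem}

\end{document}
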